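\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}

\begin{document}

\title{A short proof of asymptotic normality for maximum likelihood estimators based on block maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Block Maxima (BM) method fits a Generalized Extreme Value (GEV) distribution to data that follow it only approximately. Dombry and Ferreira proved that, under a second order condition and for an extreme value index above $-1/2$, the maximum likelihood estimator (MLE) exists, is locally unique and is asymptotically normal with an explicit bias. We give a short proof of their results, under the same assumptions and on the same neighbourhoods. One max-stability identity bounds all the required derivatives of the log-likelihood, whatever the sign of the index. The misspecification is treated as a fourth parameter, so that the information matrix and the bias are two blocks of a single Hessian. No empirical or quantile process theory is used.
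\end{abstract}

\noindent{\bf Key words}: asymptotic normality, block maxima method, coupling, extreme value index, max-stability, maximum likelihood estimator.

\section{Introduction}

In the Block Maxima (BM) method, one cuts a sample into $k$ blocks of length $m$ and fits a Generalized Extreme Value (GEV) distribution to the $k$ maxima, most often by maximum likelihood. Two features keep this problem outside classical likelihood theory. The support of the GEV distribution moves with the parameter, and the maxima are GEV distributed only in the limit $m\to\infty$.

For exact GEV samples, Prescott and Walden \cite{PW80} computed the information matrix, Smith \cite{S85} studied models with a moving endpoint, and B\"ucher and Segers \cite{BS17} gave a complete proof of the asymptotic normality of the maximum likelihood estimator (MLE), using empirical processes. For block maxima, consistency is due to Dombry \cite{D15} and asymptotic normality to Dombry and Ferreira \cite{DF19}. The proof in \cite{DF19} starts from the weighted Brownian bridge approximation of the quantile process obtained by Ferreira and de Haan \cite{FdH15}. It controls the support through inequalities for uniform order statistics and bounds the derivatives of the likelihood case by case, in part by computer algebra. It then identifies the covariance through differentiability in quadratic mean and concludes with the argmax theorem. Carl, Padoan and Rizzelli \cite{CPR25} extended the theory to time series and to the global maximizer, again starting from an expansion of the quantile process.

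We prove the three main statements of \cite{DF19} without any of these tools. The proof rests on two observations. First, by max-stability, each observation can be moved to the origin of another GEV distribution with the same index. There the log-likelihood is built from fixed smooth functions on a fixed compact set, and the chain rule bounds all its derivatives at once. Second, each normalized maximum is an exact GEV variable plus a small number $\tau$ times an error term, and the same bounds hold when $\tau$ is regarded as a fourth parameter. The Hessian in the four parameters is then nearly constant, and everything follows from the law of large numbers, the central limit theorem and the contraction principle. From extreme value theory we borrow only the standard deterministic inequality \eqref{eq:drees} for second order regular variation, on which \cite{FdH15} and \cite{DF19} also rely.

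Several ingredients have earlier sources. The representation of block maxima that we use appears in \cite{FdH15}. Coupling with an exact sample, in place of quantile processes, was developed by Bobbia, Dombry and Varron \cite{BDV21}, with applications to the Hill, Weissman and probability weighted moment estimators. Describing a small misspecification by an extra parameter is a familiar device, see Hjort \cite{H26}. The use of third derivatives goes back to Cram\'er \cite{C46}, and the contraction step is a variant of the argument of Foutz \cite{F77}. Lemma~\ref{lem:bounds} plays the role of the Lipschitz condition in \cite{BS17} and of Appendix~B in \cite{DF19}. Our contribution is the short proof of that lemma, in four variables, and the argument it makes possible.

Section~\ref{sec:results} sets the framework and states the results, and Section~\ref{sec:proofs} proves them. For completeness, Appendix~\ref{app:info} derives the classical properties of the information matrix.

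\section{Asymptotic behaviour of the MLE}\label{sec:results}

\subsection{Framework and notation}

The function
\[
\Lambda(\gamma,y)=\frac{\log(1+\gamma y)}{\gamma}=\int_0^1\frac{y\,dt}{1+t\gamma y}
\]
is smooth on the open set $\{1+\gamma y>0\}$, including the line $\gamma=0$, as the integral form shows. For $\theta=(\gamma,\mu,\sigma)\in\bbR^2\times(0,\infty)$ and $1+\gamma(x-\mu)/\sigma>0$, put
\[
u=u(\theta,x)=\Lambda\Big(\gamma,\frac{x-\mu}{\sigma}\Big).
\]
The GEV distribution function and log-density are
\begin{equation}\label{eq:gev}
G(\theta,x)=\exp(-e^{-u}),\qquad \ell(\theta,x)=-(1+\gamma)u-e^{-u}-\log\sigma .
\end{equation}
We set $\ell=-\infty$ when $1+\gamma(x-\mu)/\sigma\le0$. The gradient and the Hessian in $\theta$ are written $\partial_\theta$ and $\partial_\theta^2$.

Let $X_1,X_2,\ldots$ be i.i.d.\ with distribution function $F$. The block maxima and their GEV log-likelihood are
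\[
M_{i,m}=\max_{(i-1)m<j\le im}X_j,\qquad L_{k,m}(\theta)=\sum_{i=1}^k\ell(\theta,M_{i,m}).
\]
As in \cite{DF19}, an MLE is a point at which $L_{k,m}$ is finite and $\partial_\theta L_{k,m}$ vanishes. With $V=(-1/\log F)^{\leftarrow}$, the assumptions are the following.
\begin{itemize}
\item Second order condition: there are $\gamma_0>-1/2$, $\rho\le0$, a positive function $a$ and a function $A$ of constant sign tending to $0$ such that, for all $x>0$,
\begin{equation}\label{eq:2order}
\lim_{t\to\infty}\frac{1}{A(t)}\left(\frac{V(tx)-V(t)}{a(t)}-\frac{x^{\gamma_0}-1}{\gamma_0}\right)
=H_{\gamma_0,\rho}(x):=\int_1^x s^{\gamma_0-1}\int_1^s v^{\rho-1}\,dv\,ds .
\end{equation}
Then $|A|$ is regularly varying with index $\rho$ \cite[Theorem B.3.1]{dHF06}. The normalizing constants are $a_m=a(m)$ and $b_m=V(m)$.
\item Number and size of the blocks: as $n\to\infty$,
\begin{equation}\label{eq:blocks}
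k=k_n\to\infty,\qquad m=m_n\to\infty,\qquad \sqrt k\,A(m)\to\lambda\in\bbR .
\end{equation}
\end{itemize}

Put $\theta_0=(\gamma_0,0,1)$ and $q(w)=\int_0^we^{\gamma_0t}dt$, so that $u(\theta_0,q(w))=w$. If $W$ is standard Gumbel, that is $\bbP(W\le w)=\exp(-e^{-w})$, then $q(W)$ has distribution function $G(\theta_0,\cdot)$. The information matrix and the bias vector are
\begin{equation}\label{eq:Ib}
I_{\theta_0}=-\bbE\big[\partial_\theta^2\ell(\theta_0,q(W))\big],\qquad
b=\bbE\big[\partial_x\partial_\theta\ell(\theta_0,q(W))\,H_{\gamma_0,\rho}(e^W)\big].
\end{equation}
The substitution $s=\exp(-e^{-W})$ turns them into the integrals over $(0,1)$ used in \cite{DF19}.

\subsection{Main results}

For $h=(h_1,h_2,h_3)\in\bbR^3$, define
\[
\theta_n(h)=\Big(\gamma_0+\frac{h_1}{\sqrt k},\ b_m+a_m\frac{h_2}{\sqrt k},\ a_m+a_m\frac{h_3}{\sqrt k}\Big),\qquad
\widetilde L_{k,m}(h)=L_{k,m}(\theta_n(h)).
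\]
Let $H_n\subset\bbR^3$ be the closed ball with centre $0$ and radius $r_n$, where
\begin{equation}\label{eq:rn}
r_n\to\infty,\qquad r_n=O(k^\delta),\qquad 0<\delta<\min(1/2,\gamma_0+1/2).
\end{equation}
Such sequences exist because $\gamma_0>-1/2$, and we fix any one of them. ``With high probability'' means with probability tending to one. The next three statements are Proposition~2.1 and Theorems~2.1 and~2.2 in the arXiv version of \cite{DF19}.

\begin{proposition}\label{prop:concave}
Under \eqref{eq:2order} and \eqref{eq:blocks}, with high probability $\widetilde L_{k,m}$ is finite, smooth and strictly concave on $H_n$. Moreover,
\begin{equation}\label{eq:hessian}
\sup_{h\in H_n}\big\|\partial_h^2\widetilde L_{k,m}(h)+I_{\theta_0}\big\|=o_P(1).
\end{equation}
\end{proposition}

\begin{theorem}\label{theo1}
Under \eqref{eq:2order} and \eqref{eq:blocks},
\begin{equation}\label{eq:score}
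\widetilde G_{k,m}:=\frac1{\sqrt k}\sum_{i=1}^k\partial_\theta\ell\Big(\theta_0,\frac{M_{i,m}-b_m}{a_m}\Big)\stackrel{d}{\longrightarrow}\mathcal N(\lambda b,I_{\theta_0}),
\end{equation}
and the following expansions hold uniformly on compact sets:
\begin{align}
\widetilde L_{k,m}(h)&=\widetilde L_{k,m}(0)+h^T\widetilde G_{k,m}-\tfrac12h^TI_{\theta_0}h+o_P(1),\label{eq:lan1}\\
\partial_h\widetilde L_{k,m}(h)&=\widetilde G_{k,m}-I_{\theta_0}h+o_P(1).\label{eq:lan2}
\end{align}
\end{theorem}

\begin{theorem}\label{theo2}
Suppose that \eqref{eq:2order} and \eqref{eq:blocks} hold.
\begin{enumerate}
\item[(a)] There is a sequence $\widehat\theta_n=(\widehat\gamma_n,\widehat\mu_n,\widehat\sigma_n)$ such that $\widehat\theta_n$ is an MLE with high probability and
\[
\sqrt k\Big(\widehat\gamma_n-\gamma_0,\ \frac{\widehat\mu_n-b_m}{a_m},\ \frac{\widehat\sigma_n}{a_m}-1\Big)\stackrel{d}{\longrightarrow}\mathcal N\big(\lambda I_{\theta_0}^{-1}b,\ I_{\theta_0}^{-1}\big).
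\]
\item[(b)] With high probability, $\theta_n(H_n)$ contains exactly one MLE. In particular, if each of $\widehat\theta_n^1$ and $\widehat\theta_n^2$ is, with high probability, an MLE lying in $\theta_n(H_n)$, then $\bbP[\widehat\theta_n^1=\widehat\theta_n^2]\to1$.
\end{enumerate}
\end{theorem}

\begin{remark}
As in \cite{DF19}, uniqueness is local. For global maximization of the likelihood we refer to \cite{CPR25}.
\end{remark}

\section{Main proofs}\label{sec:proofs}

Put $\gamma_\pm=\max(\pm\gamma_0,0)$. Condition \eqref{eq:rn} gives $\gamma_-<1/2-\delta$, so we can fix $\varepsilon>0$ and $p$ with
\begin{equation}\label{eq:p}
\beta:=\gamma_-+3\varepsilon<\frac1p<\frac12-\delta .
\end{equation}
In particular $p>2$ and $\varepsilon<1/6$.

For $\alpha>0$, an \emph{$\alpha$-envelope} is a function $w\mapsto C\max(e^{\alpha w},e^{-Kw})$ with constants $C,K\ge1$. A function is bounded by an $\alpha$-envelope if it is $O(e^{\alpha w})$ on $w\ge0$ and grows at most exponentially on $w\le0$. Since $\bbE[e^{sW}]=\Gamma(1-s)$ is finite for every $s<1$,
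\begin{equation}\label{eq:moment}
\bbE[R(W)^p]<\infty\quad\mbox{for every $\beta$-envelope } R .
\end{equation}

\subsection{Coupling the block maxima with a GEV sample}

Let $W_1,W_2,\ldots$ be i.i.d.\ standard Gumbel. The variables $V(me^{W_i})$ are i.i.d.\ with distribution function $F^m$. Proposition~\ref{prop:concave} and Theorem~\ref{theo1} concern only the law of $(M_{i,m})_{i\le k}$ for each $n$, so in proving them we take $M_{i,m}=V(me^{W_i})$.

We use the uniform inequality of Drees \cite{D98} (see \cite[Theorem B.3.10]{dHF06}), in the form stated in \cite[Lemma 4.2]{FdH15}. Under \eqref{eq:2order}, there are functions $A_0\sim A$ and $a_0=a\,(1+o(A))$ and a number $t_0>0$ such that, whenever $t>t_0$ and $te^w>t_0$,
\begin{equation}\label{eq:drees}
\left|\frac1{A_0(t)}\left(\frac{V(te^w)-V(t)}{a_0(t)}-q(w)\right)-H_{\gamma_0,\rho}(e^w)\right|\le e^{(\gamma_0+\rho)w+\varepsilon|w|}.
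\end{equation}

\begin{lemma}\label{lem:coupling}
There are a $(\gamma_++\varepsilon)$-envelope $S\ge|q|$ and measurable functions $D_m$ such that $|D_m|\le S$ for large $m$, $D_m(w)\to H_{\gamma_0,\rho}(e^w)$ for every $w$, and, with high probability,
\begin{equation}\label{eq:coupling}
\frac{M_{i,m}-b_m}{a_m}=q(W_i)+A(m)D_m(W_i)\quad\mbox{for all } i\le k .
\end{equation}
\end{lemma}

\begin{proof}
Set
\[
D_m(w)=\frac1{A(m)}\left(\frac{V(me^w)-b_m}{a_m}-q(w)\right)\quad\mbox{if } me^w>t_0,
\]
and $D_m(w)=0$ otherwise. The pointwise convergence is \eqref{eq:2order}. Equation \eqref{eq:coupling} fails with probability at most $k\,\bbP(me^W\le t_0)=ke^{-m/t_0}$. This tends to $0$, because $k=O(A(m)^{-2})$ is bounded by a power of $m$.

Since $(a_0/a-1)/A\to0$ and $a_0A_0/(aA)\to1$, inequality \eqref{eq:drees} gives, for large $m$ and all $w$,
\[
|D_m(w)|\le|q(w)|+2|H_{\gamma_0,\rho}(e^w)|+2e^{(\gamma_0+\rho)w+\varepsilon|w|}.
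\]
Here $H_{\gamma_0,\rho}(e^w)=\int_0^we^{\gamma_0t}\int_0^te^{\rho s}\,ds\,dt$ and $\rho\le0$. So the right-hand side is at most $(w+2w^2+2e^{\varepsilon w})e^{\gamma_+w}$ for $w\ge0$, and it grows at most exponentially for $w\le0$. Take for $S$ an envelope that bounds it.
\end{proof}

\subsection{The likelihood with a fourth parameter}

Write $\xi=(\theta,\tau)\in\bbR^4$ and $\xi_0=(\theta_0,0)$. The next lemma deals with the moving support.

\begin{lemma}\label{lem:bounds}
There is a $\beta$-envelope $R$ with the following property. For all $w\in\bbR$ and $|d|\le S(w)$, the functions
\[
\xi\mapsto u(\theta,q(w)+\tau d)\qquad\mbox{and}\qquad\xi\mapsto\ell(\theta,q(w)+\tau d)
\]
are finite and smooth on the ball $\|\xi-\xi_0\|\le1/R(w)$. On this ball their partial derivatives of order $j=1,2,3$ are bounded in absolute value by $R(w)^j$.
\end{lemma}

\begin{proof}
No constant in this proof depends on $w$ or $d$. Put $x=q(w)+\tau d$ and
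\[
\eta=\eta(\xi)=e^{-\gamma w}\,\frac{x-\mu}{\sigma}-\int_0^we^{-\gamma t}dt .
\]
Then $\eta(\xi_0)=0$ and $1+\gamma(x-\mu)/\sigma=e^{\gamma w}(1+\gamma\eta)$. Hence, as soon as $1+\gamma\eta>0$, the point $x$ lies inside the support and
\begin{equation}\label{eq:identity}
\begin{aligned}
u(\theta,x)&=w+\Lambda(\gamma,\eta),\\
\ell(\theta,x)&=-(1+\gamma)w-\log\sigma-(1+\gamma)\Lambda(\gamma,\eta)-e^{-w}e^{-\Lambda(\gamma,\eta)}.
\end{aligned}
\end{equation}
For $\gamma=0$ this is immediate from $\eta=(x-\mu)/\sigma-w$. The first line expresses max-stability: it says that $G(\theta,x)^{e^w}=G((\gamma,0,1),\eta)$.

On the fixed ball $\|\xi-\xi_0\|\le\varepsilon$, the explicit formula for $\eta$ shows that its partial derivatives of order at most $3$ are bounded by a constant times
\[
(1+|w|)^3\left(e^{-\gamma w}S(w)+\Big|\int_0^we^{-\gamma t}dt\Big|\right).
\]
For $w\ge0$ this is $O\big((1+w)^3e^{(\gamma_-+2\varepsilon)w}\big)$, because $\gamma_+-\gamma_0=\gamma_-$. For $w\le0$ it grows at most exponentially. These derivatives are therefore bounded by a $\beta$-envelope $R_0(w)$, and the mean value theorem gives $|\eta|\le2R_0(w)\|\xi-\xi_0\|$.

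Choose $c\in(0,\varepsilon]$ with $4c(|\gamma_0|+1)\le1$. When $\|\xi-\xi_0\|\le c/R_0(w)$, the pair $(\gamma,\eta)$ stays in the fixed rectangle $[\gamma_0-c,\gamma_0+c]\times[-2c,2c]$, on which $1+\gamma\eta\ge1/2$. The functions $\Lambda$, $(1+\gamma)\Lambda$ and $e^{-\Lambda}$ have bounded derivatives on this rectangle. By the chain rule, a derivative of order $j\le3$ of their composition with $\xi\mapsto(\gamma,\eta)$ is a sum of bounded factors, each multiplied by at most $j$ derivatives of $\eta$. It is thus $O(R_0(w)^j)$.

As $|w|=O(R_0(w))$, it follows from \eqref{eq:identity} that the derivatives of order $j=1,2,3$ of $u$ and $\ell$ are $O(\max(1,e^{-w})R_0(w)^j)$. So $R(w)=C\max(1,e^{-w})R_0(w)$, which is again a $\beta$-envelope, has the required property when $C\ge1/c$ is large enough.
\end{proof}

Taking $\xi=\xi_0$ and $d=S(w)$ shows that, entry by entry and at the point $(\theta_0,q(w))$,
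\begin{equation}\label{eq:centre}
|\partial_\theta\ell|\le R(w),\qquad|\partial_\theta^2\ell|\le R(w)^2,\qquad|\partial_x\partial_\theta\ell|\,S(w)\le R(w)^2 .
\end{equation}
By \eqref{eq:moment}, the expectations in \eqref{eq:Ib} exist and the score is square integrable. We also need the following classical fact, which is proved in Appendix~\ref{app:info}.

\begin{lemma}\label{lem:info}
The vector $\partial_\theta\ell(\theta_0,q(W))$ has mean $0$ and covariance matrix $I_{\theta_0}$, and $I_{\theta_0}$ is positive definite.
\end{lemma}

Now define
\[
\Psi_n(\theta,\tau)=\frac1k\sum_{i=1}^k\ell\big(\theta,\,q(W_i)+\tau D_m(W_i)\big).
\]
The value $\tau=0$ corresponds to an exact GEV sample and $\tau=A(m)$ to the block maxima. Indeed, when \eqref{eq:coupling} holds,
\begin{equation}\label{eq:link}
\widetilde L_{k,m}(h)=k\,\Psi_n\big(\theta_0+h/\sqrt k,\,A(m)\big)-k\log a_m .
\end{equation}
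Let $B_n\subset\bbR^4$ be the closed ball with centre $\xi_0$ and radius $s_n=r_n/\sqrt k+|A(m)|$.

\begin{proposition}\label{prop:psi}
With high probability $\Psi_n$ is finite and smooth on $B_n$. Uniformly on $B_n$,
\[
\partial_\theta^2\Psi_n=-I_{\theta_0}+o_P(1)\qquad\mbox{and}\qquad\partial_\tau\partial_\theta\Psi_n=b+o_P(1).
\]
\end{proposition}

\begin{proof}
Put $R_i=R(W_i)$ and $R^*=\max_{i\le k}R_i$. By \eqref{eq:moment}, $R^*\le(\sum_{i\le k}R_i^p)^{1/p}=O_P(k^{1/p})$. Since $s_n=O(k^{\delta-1/2})$, the choice \eqref{eq:p} gives $s_nR^*=o_P(1)$.

On the event $\{s_nR^*\le1\}$, Lemma~\ref{lem:bounds} applies on the whole of $B_n$ to every summand of $\Psi_n$. So $\Psi_n$ is finite and smooth there. By the mean value theorem, each of its second partial derivatives differs on $B_n$ from its value at $\xi_0$ by at most
\[
\frac{2s_n}{k}\sum_{i=1}^kR_i^3\le2s_nR^*\cdot\frac1k\sum_{i=1}^kR_i^2=o_P(1).
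\]

It remains to consider the point $\xi_0$. The law of large numbers gives $\partial_\theta^2\Psi_n(\xi_0)\to-I_{\theta_0}$ in probability. Next,
\[
\partial_\tau\partial_\theta\Psi_n(\xi_0)=\frac1k\sum_{i=1}^k\partial_x\partial_\theta\ell(\theta_0,q(W_i))\,D_m(W_i).
\]
Replacing $D_m(W_i)$ by $H_{\gamma_0,\rho}(e^{W_i})$ changes this average, in $L^1$, by at most
\[
\bbE\Big[\big\|\partial_x\partial_\theta\ell(\theta_0,q(W))\big\|\,\big|D_m(W)-H_{\gamma_0,\rho}(e^W)\big|\Big].
\]
This tends to $0$ by Lemma~\ref{lem:coupling}, \eqref{eq:centre} and dominated convergence. The modified average converges to $b$ by the law of large numbers.
\end{proof}

\subsection{Proofs of Proposition~\ref{prop:concave} and Theorems~\ref{theo1} and~\ref{theo2}}

\begin{proof}[Proof of Proposition~\ref{prop:concave}]
For $h\in H_n$, the point $(\theta_0+h/\sqrt k,A(m))$ lies in $B_n$. By \eqref{eq:link}, with high probability $\partial_h^2\widetilde L_{k,m}(h)$ is the value of $\partial_\theta^2\Psi_n$ at this point. So Proposition~\ref{prop:psi} gives finiteness, smoothness and \eqref{eq:hessian}. Strict concavity follows because $I_{\theta_0}$ is positive definite.
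\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo1}]
Since $\widetilde G_{k,m}=\partial_h\widetilde L_{k,m}(0)$ and $r_n\to\infty$, the expansions \eqref{eq:lan1} and \eqref{eq:lan2} follow from \eqref{eq:hessian} by Taylor's formula. By \eqref{eq:link}, with high probability
\[
\widetilde G_{k,m}=\sqrt k\,\partial_\theta\Psi_n(\theta_0,A(m))
=\sqrt k\,\partial_\theta\Psi_n(\theta_0,0)+\sqrt k\,A(m)\int_0^1\partial_\tau\partial_\theta\Psi_n(\theta_0,tA(m))\,dt .
\]
The first term on the right is $k^{-1/2}\sum_{i\le k}\partial_\theta\ell(\theta_0,q(W_i))$. It converges in distribution to $\mathcal N(0,I_{\theta_0})$ by Lemma~\ref{lem:info} and the central limit theorem. The second term converges in probability to $\lambda b$ by Proposition~\ref{prop:psi}. This proves \eqref{eq:score}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo2}]
We use only Proposition~\ref{prop:concave} and Theorem~\ref{theo1}, so we may work with the original observations. The point $\theta_n(h)$ is an MLE if and only if $h$ is a fixed point of
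\[
T(h)=h+I_{\theta_0}^{-1}\partial_h\widetilde L_{k,m}(h).
\]
Let $\kappa_n$ be the supremum over $H_n$ of the operator norm of the Jacobian of $T$, with $\kappa_n=\infty$ if $\widetilde L_{k,m}$ is not finite on $H_n$. Then $\kappa_n=o_P(1)$ by \eqref{eq:hessian}, and $T(0)=I_{\theta_0}^{-1}\widetilde G_{k,m}=O_P(1)$ by \eqref{eq:score}. So the event
\[
E_n=\{\kappa_n\le1/2,\ \|T(0)\|\le r_n/2\}
\]
has high probability. On $E_n$, the map $T$ is a contraction of $H_n$ into itself and has exactly one fixed point $\widehat h_n\in H_n$. This proves (b).

Set $\widehat h_n=0$ outside $E_n$. Then $\widehat h_n$ is measurable, being on $E_n$ the limit of the iterates $T^j(0)$. On $E_n$ we have $\|\widehat h_n-T(0)\|\le\kappa_n\|\widehat h_n\|$, hence $\|\widehat h_n\|\le2\|T(0)\|$ and $\|\widehat h_n-T(0)\|\le2\kappa_n\|T(0)\|$. Therefore
\[
\widehat h_n=I_{\theta_0}^{-1}\widetilde G_{k,m}+o_P(1)\stackrel{d}{\longrightarrow}\mathcal N\big(\lambda I_{\theta_0}^{-1}b,\ I_{\theta_0}^{-1}\big),
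\]
which is (a) with $\widehat\theta_n=\theta_n(\widehat h_n)$.
\end{proof}

\appendix

\section{The information matrix}\label{app:info}

\begin{proof}[Proof of Lemma~\ref{lem:info}]
Inside the support, $G$ is smooth and $\partial_xG=e^\ell$. Hence
\[
\partial_x\partial_\theta G=(\partial_\theta\ell)\,e^\ell,\qquad
\partial_x\partial_\theta^2G=\big(\partial_\theta^2\ell+\partial_\theta\ell\,\partial_\theta\ell^T\big)e^\ell .
\]
At $\theta=\theta_0$ both right-hand sides are integrable in $x$, by \eqref{eq:centre}. By \eqref{eq:gev} and the bounds for $u$ in Lemma~\ref{lem:bounds}, the values of $\partial_\theta G$ and $\partial_\theta^2G$ at $(\theta_0,q(w))$ are
\[
O\big((e^{-w}+e^{-2w})\exp(-e^{-w})R(w)^2\big).
\]
They tend to $0$ as $w\to\pm\infty$, because $2\beta<1$. So both integrals over the support vanish, which gives the mean and the covariance.

Suppose that $v^TI_{\theta_0}v=0$. By continuity, $v^T\partial_\theta\ell(\theta_0,\cdot)$ vanishes on the support. Then $v^T\partial_\theta G(\theta_0,\cdot)$ is constant there, and the constant is $0$ by the limits just obtained. Thus $v^T\partial_\theta u(\theta_0,q(w))=0$ for all $w$. Differentiating the relation $x=\mu+\sigma\int_0^ue^{\gamma t}dt$ in $\theta$ gives
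\[
\partial_\theta u(\theta_0,q(w))=-e^{-\gamma_0w}\Big(\int_0^wte^{\gamma_0t}dt,\ 1,\ \int_0^we^{\gamma_0t}dt\Big)^T .
\]
Hence $v_2+\int_0^w(v_1t+v_3)e^{\gamma_0t}dt=0$ for all $w$, and so $v=0$.
\end{proof}

\end{document}
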